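\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf{R}}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\Id}{{\rm Id}}
\newcommand{\demo}{\par\noindent{\it Proof. \/}\ }
\newcommand{\enD}{\hfill $\Box$\vspace{3truemm}\par}

\begin{document}

\title{Topological rigidity of implicit systems of\\
differential equations and of webs in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a homeomorphism matching two finite families of smooth
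foliations has to be smooth. The foliations may have any dimensions and any
mutual position. All such local homeomorphisms are smooth on an open dense set
if and only if the infinitesimal symmetries of the family form a finite
dimensional space at generic points. For implicit systems of first order
ordinary differential equations, in any dimension and with no genericity
assumption, we prove that topological orbital equivalence implies smooth
orbital equivalence near each point of an open dense set.
\end{abstract}

\section{Introduction.}

An {\it implicit system} on an $n$-dimensional manifold $M$ prescribes a set of
admissible velocities at each point. We take it to be a smooth $n$-dimensional
submanifold of $TM$ whose projection to $M$, the {\it folding}, is proper.
Its {\it phase curves} are the images of the nonconstant differentiable curves
with admissible velocities. Two systems are {\it topologically}
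({\it smoothly}) {\it orbitally equivalent} if a homeomorphism
(a diffeomorphism) makes their phase curves correspond. Orientations of phase
curves are disregarded, and smooth means $C^\infty$.

Davydov, Ishikawa, Izumiya and Sun \cite{DIIS} classified the generic
singularities of such systems on the plane up to smooth equivalence. Two of
their normal forms, the pleated singular point and the Clairaut cusp, contain
arbitrary functions. At both points the phase curves form a $3$-web. For vector
fields, the usual way to get rid of moduli is to pass to topological
equivalence. At pleated points this is known not to remove them
\cite{Da}\cite{CR}. Behind the classification problem in any dimension there is
therefore a basic question: how much coarser than the smooth classification is
the topological one? The same question arises for integral diagrams, for
completely integrable partial differential equations, and for equations of
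higher order. In each case the object to be classified is, away from its
singularities, a finite family of foliations. We call any such family a
{\it web}.

In this paper we decide, for every web, whether its topological equivalences are
smooth at generic points. There is only one obstruction: a pair of infinitesimal
symmetries $Y$ and $fY$ with a nonconstant factor $f$. Such a pair produces
nowhere smooth local automorphisms. In its absence the web is of finite type and
every topological equivalence is smooth on an open dense set
(Theorems \ref{main} and \ref{point}). For implicit systems we also treat the
case where the obstruction is present, and obtain a smooth equivalence at generic
points with no hypothesis on the systems (Theorem \ref{implicit}).

Topological rigidity has been known for particular configurations. Dufour and
Jean \cite{Du}\cite{DJ} proved it for webs in general position, the basic case
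being $n+1$ foliations of $\R^n$ by hypersurfaces. Nakai \cite{Na} treated
complex webs of codimension one, and Belliart \cite{Be} studied bijections of
plane webs without continuity. B\"odi and Kramer \cite{BK} proved that continuous
isomorphisms of smooth loops and of smooth projective planes are smooth. For the
fibrations of flag manifolds one has the local fundamental theorem of projective
geometry; see Kleiner, M\"uller and Xie \cite{KMX}. On the infinitesimal side,
Tanaka \cite{Ta} showed that nondegenerate bracket generating pairs of foliations
are of finite type, and Doubrov and Zelenko \cite{DZ} recently extended this to
more degenerate pairs. Our obstruction plays the part of the rank one elements in
their criteria. The theorems below require no general position, no algebraic
model, and no regularity of the homeomorphism beyond continuity.

The proof has an algebraic part, based on Gabber's theorem \cite{Ga}, and an
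analytic part. Averaging over auxiliary variables is a classical way to smooth
the solutions of linear functional equations; see J\'arai \cite{Ja}. Here the
equations are nonlinear, and their linearization along the homeomorphism has only
continuous coefficients. We invert it approximately by repeated averaging along
the leaves. We then compare the moduli of continuity at different points in order
to absorb the error.

The results are stated in section \ref{results}. Section \ref{algebra} contains
the algebraic part, sections \ref{averaging} and \ref{smoothness} contain the
analytic part, and section \ref{proofs} completes the proofs.

\section{Rigidity theorems.}\label{results}

\subsection{Rigidity in the general case.}

A {\it web} on an $n$-dimensional manifold $M$ is a finite sequence
$\cW=(F_1,\dots,F_k)$ of smooth foliations of arbitrary dimensions. We also write
$F_i$ for the tangent distribution, and $u_i$ for a local submersion defining
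$F_i$. Primes refer to a second web with the same $k$.

A continuous map $h:M\to M'$ is a {\it morphism} if each $u_i'\circ h$ is locally
a function of $u_i$. A {\it topological equivalence} is a homeomorphism $h$ such
that $h$ and $h^{-1}$ are morphisms. A {\it symmetry} is a smooth vector field
$Y$ on an open set whose flow preserves every $F_i$; equivalently, each $du_i(Y)$
is locally a function of $u_i$. A {\it flex} is a pair $(Y,f)$ on a nonempty open
set such that $Y$ and $fY$ are symmetries, and $Y$ and $df$ vanish nowhere.

\begin{theorem}\label{main}
For any web $\cW$ the following conditions are equivalent.
\par\noindent
{\rm (1)} Every topological equivalence from any web onto an open part of $\cW$
is a local diffeomorphism on an open dense set.
\par\noindent
{\rm (2)} Every topological equivalence between nonempty open parts of $\cW$ is
smooth near at least one point.
\par\noindent
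{\rm (3)} At each point of an open dense set, the germs of symmetries of $\cW$
form a finite dimensional space.
\par\noindent
{\rm (4)} $\cW$ has no flex.
\end{theorem}

The points of smoothness can be located. For $I\subset[k]=\{1,\dots,k\}$, let
$G_I$ be the distribution spanned by the vector fields tangent to the $F_i$,
$i\in I$, and by their iterated brackets. Put $G_\emptyset=0$, and let $d_I$ be
the rank of $G_I$. The web is {\it bracket generating} if $d_{[k]}=n$. A point is
{\it regular} if all $d_I$ are constant near it. Regular points form an open
dense set, on which each $G_I$ is a foliation.

An {\it $I$-field} is a continuous section $Y$ of $TM$ over an open subset of a
leaf of $G_I$ such that
\begin{equation}\label{field}
\begin{array}{ll}
du_j(Y)=0 & \mbox{for } j\notin I,\\
du_i(Y)\mbox{ is locally constant along }F_i\quad & \mbox{for } i\in I.
\end{array}
\end{equation}
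It need not be tangent to the leaf. A regular point is {\it rigid} if, in some
neighbourhood of it, all $I$-fields with $d_I<n$ are zero.

\begin{theorem}\label{point}
Let $h$ be a topological equivalence from $\cW$ to $\cW'$. If $x$ is regular and
$h(x)$ is rigid, then $h$ is smooth near $x$. The rigid points of a web without
flexes form an open dense set.
\end{theorem}

\begin{rem}{\rm
An exceptional set cannot be avoided. The map $(x,y)\mapsto(x,y^{1/3})$ takes the
web defined by $x,\,y,\,x+y$ to the web defined by $x,\,y,\,x+y^3$, and neither
web has a flex.
}\end{rem}

\subsection{Rigidity for differential equations.}

Near a regular value of its folding, an implicit system consists of finitely many
vector fields. Near each point of an open dense set, each of them vanishes
everywhere or nowhere, and any two are parallel everywhere or nowhere. Their
distinct directions define there a web of curves, the {\it phase web}. We say
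that a direction $F_j$ {\it splits} on an open set if, in some coordinates
$(s,w)\in\R\times\R^{n-1}$, it is spanned by $\pa/\pa s$, while the other
directions are tangent to the levels of $s$ and do not depend on $s$.

\begin{theorem}\label{implicit}
Let $h:M\to M'$ be a topological orbital equivalence between two implicit
systems.
\par\noindent
{\rm (1)} Each point of an open dense subset of $M$ has a neighbourhood on which
the first system is smoothly orbitally equivalent to an open part of the second.
\par\noindent
{\rm (2)} Let the phase web be defined and bracket generating on an open set
$U\subset M$. If no direction splits on a nonempty open subset of $U$, then $h$
itself is a local diffeomorphism on an open dense subset of $U$. If a direction
splits, the system has local self-equivalences which are nowhere smooth.
\end{theorem}

On the plane two directions always split and three never do, in agreement with
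the position of the arbitrary functions in the tables of \cite{DIIS}. For
$n\ge3$, no direction splits as soon as two of them are bracket generating.

For the standard classes of equations the exceptional set is empty.

\begin{corollary}\label{table}
For the webs in Table 1 all points are rigid. Hence every topological equivalence
between two such webs is a diffeomorphism.
\end{corollary}

\begin{table}[htbp]
\begin{flushright}{\bf Table 1}\end{flushright}
\small
\begin{tabular}{|p{3.3cm}|p{4.2cm}|p{4.8cm}|}
\hline
Type & Foliations & Restrictions at every point\\
\hline
(a) Double fibration & $F_1,F_2$ of any dimensions &
$F_1\cap F_2=0$; bracket generating; the bracket
$F_1\times F_2\to TM/(F_1+F_2)$ has zero left and right kernels\\
\hline
(b) Implicit system, $n\ge3$ & $k\ge2$ direction fields &
any two, $v$ and $w$, are bracket generating, with $v,w,[v,w]$ independent\\
\hline
(c) System of order $s$, solved for $y^{(s)}$ &
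on the space of $(s-1)$-jets: the solutions, and the fibres over $(x,y)$ &
$s\ge2$\\
\hline
(d) Holonomic system, $n\ge2$ & $k\ge2$ foliations by hypersurfaces &
pairwise transversal; any $k-1$ of the $du_i$ span $T^*M$\\
\hline
\end{tabular}
\end{table}

\begin{rem}{\rm
Case (a) is that of Tanaka's nondegenerate pseudo-product structures. Case (d)
contains the classical theorem for $n+1$ foliations \cite{DJ}. We make no claim
about smoothness on the discriminant of an implicit system. We also leave open
whether Theorem \ref{implicit} (1) extends to all webs with flexes.
}\end{rem}

\section{Flexes and the linearized equations.}\label{algebra}

Near a regular point we choose, for each $I$, coordinates
$(y_I,z_I)\in\R^{d_I}\times\R^{n-d_I}$ with $G_I=\ker dz_I$ and $z_{\{i\}}=u_i$.
On a small enough neighbourhood, $z_I$ is a function of $z_J$ whenever
$J\subset I$. We call such coordinates {\it adapted}, and drop the subscript when
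$I$ is fixed. An {\it $I$-symmetry} is a smooth vector field, on an open set of
regular points, which satisfies (\ref{field}).

\subsection{Webs with a flex.}

\begin{lemma}\label{flex}
A web has a flex if and only if it has a nonzero $I$-symmetry with $d_I<n$.
In this case conditions {\rm (2)} and {\rm (3)} of Theorem \ref{main} fail.
\end{lemma}

\demo
Such an $I$-symmetry and a component of $z_I$ form a flex. Conversely, let
$(Y,f)$ be a flex. If $X$ is tangent to $F_i$, so is $(Xf)Y=[X,fY]-f[X,Y]$. Pass
to an open set of regular points where each $df|F_i$ vanishes either everywhere
or nowhere, and let $I$ consist of the indices of the first kind. Then $Y$ is an
$I$-symmetry, and $d_I<n$ because $df$ annihilates $G_I$. All the fields $a(f)Y$
with $a$ smooth are symmetries, so (3) fails.

For any small continuous function $\tau$ of $z_I$, the map
$x\mapsto\exp(\tau(x)Y)x$ is a morphism. If $Y$ is tangent to $G_I$, take
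$\tau=a(f)$ with $a$ nowhere differentiable; the inverse map is given by $-\tau$.
Otherwise $Y$ projects to a nonzero field in the $z_I$-space, and near some point
we can replace $f$ by a function of $z_I$ which vanishes at that point and
satisfies $Yf=1$. Take $\tau=b(f)-f$, where $b$ is an increasing homeomorphism
fixing $0$ and smooth on no interval; the inverse map is given by $b^{-1}$. In a
flow box for $Y$ these maps add $\tau$ to one coordinate. They are nowhere
smooth, so (2) fails.
\enD

\subsection{Webs without flexes.}

\begin{proposition}\label{finite}
Let $U$ be a nonempty connected open set of regular points and let $d\le n$.
Suppose that no open subset of $U$ carries a nonzero $I$-symmetry with $d_I<d$.
Then there is a nonempty open set $O\subset U$ with the following properties.
\par\noindent
{\rm (1)} All $I$-fields in $O$ with $d_I<d$ are zero.
\par\noindent
{\rm (2)} If $d_{[k]}=d$, there are symmetries $Y_1,\dots,Y_r$ on $O$, $r\ge0$,
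which restrict to a basis of the space of $[k]$-fields on every nonempty
connected open subset of a leaf of $G_{[k]}$ in $O$.
\end{proposition}

We use the following facts. Let $\cD$ be a filtered ring whose graded ring is a
commutative Noetherian ${\bf Q}$-algebra. The characteristic variety of a
finitely generated $\cD$-module is the support of its graded module for a good
filtration. It is the union of the characteristic varieties of any submodule and
of the quotient. Gabber's theorem \cite{Ga} says that the radical ideal defining
it is closed under the Poisson bracket. The same is then true of each minimal
prime $\mathfrak p$ over this ideal. Indeed, take $c\notin\mathfrak p$ lying in
all the other minimal primes, and note that $\{ca,cb\}\equiv c^2\{a,b\}$ modulo
$\mathfrak p$ for $a,b\in\mathfrak p$.

\smallskip
\demo
Shrink $U$ so that it has adapted coordinates, each $F_i$ has a frame, and each
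$G_I$ has a frame consisting of the fields and brackets in its definition. Choose
a maximal filter $\mathcal U$ of nonempty open subsets of $U$, and put
$$
\cK=\varinjlim_{O\in\mathcal U}C^\infty(O).
$$
For $f\in C^\infty(O)$, the set $\{f\ne0\}$ and the interior of $\{f=0\}$ have
dense union in $O$. By maximality one of them belongs to $\mathcal U$. Hence
$\cK$ is a field. Vector fields act on it by derivations, and finitely many
identities in $\cK$ hold on some $O\in\mathcal U$.

Let $\cD_I=\cK[\pa_{y_1},\dots,\pa_{y_{d_I}}]$ be the ring of differential
operators along $G_I$, filtered by order. Its graded ring is
$\cK[\xi_1,\dots,\xi_{d_I}]$, and $\cD_J\subset\cD_I$ for $J\subset I$. Write
(\ref{field}) as $L_IY=0$. The rows of $L_I$ are those of the Jacobian matrices
$Du_j$, $j\notin I$, and of the operators $X\circ Du_i$, where $i\in I$ and $X$
runs over the frame of $F_i$. Let $\cM_I$ be the quotient of $\cD_I^{\,n}$ by the
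left submodule generated by these rows. We prove by induction on $d_I\le d$ that
$\dim_\cK\cM_I<\infty$, and that $\cM_I=0$ if $d_I<d$.

Let $\mathfrak p$ be a minimal prime of the characteristic variety of $\cM_I$.
Let $J$ be the set of $i\in I$ such that $\mathfrak p$ contains the symbols of
all fields tangent to $F_i$. Suppose that $d_J<d_I$. Then $\cM_J=0$, so the rows
of $L_J$ generate $\cD_I^{\,n}$. Thus $\cM_I$ is generated by the rows of the
$Du_j$ with $j\in I\setminus J$. The class of such a row is annihilated by the
fields tangent to $F_j$, so their symbols vanish on the characteristic variety of
the submodule it generates. It follows that, for some $j\in I\setminus J$, these
symbols lie in $\mathfrak p$. This contradicts the definition of $J$.

Therefore $G_J=G_I$. By Gabber's theorem $\mathfrak p$ contains the symbols of
all iterated brackets of fields tangent to the $F_i$, $i\in J$. Hence
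$\mathfrak p=(\xi_1,\dots,\xi_{d_I})$, and $r=\dim_\cK\cM_I$ is finite.

Represent a basis of $\cM_I$ by the rows of a matrix $Q$ over $\cD_I$. Modulo the
rows of $L_I$ we have $1\equiv PQ$ and $\pa_{y_a}Q\equiv C_aQ$, with matrices
$P,C_a$ over $\cK$. So, on a suitable $O\in\mathcal U$, every distribution
solution of $L_IY=0$ on a piece of a leaf satisfies
\begin{equation}\label{connection}
Y=Pe,\qquad \pa_{y_a}e=C_ae,\qquad\mbox{where } e=QY.
\end{equation}
The $\pa_{y_a}$ commute on $\cM_I$, so the system for $e$ is completely
integrable. The relations $L_IPQ\equiv0$ and $QPQ\equiv Q$, expanded in the
basis, are finitely many identities in $\cK$. Once they hold on $O$, every
solution $e$ of this system satisfies $L_I(Pe)=0$ and $Q(Pe)=e$.

On a box in $O$, the Frobenius theorem gives a fundamental matrix of the system,
smooth in $(y,z)$. Multiplying its columns by $P$ we get $I$-symmetries
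$Y_1,\dots,Y_r$. By (\ref{connection}) they restrict to a basis of the $I$-fields
on every connected piece of a leaf. If $d_I<d$, the hypothesis forces $r=0$. This
completes the induction. Finally, intersect the finitely many sets
$O\in\mathcal U$ and take a box in the intersection.
\enD

\section{Averaging along the leaves.}\label{averaging}

In this section and the next, $M\subset\R^n$ is an open set carrying a web with
constant ranks $d_I$ and adapted coordinates. Let $A_1,\dots,A_k$ be
{\it continuous} matrix functions on $M$ with $m$ columns. An {\it $I$-solution}
is a continuous $\R^m$-valued function $Y$, on an open subset of a fibre of
$z_I$, such that
\begin{equation}\label{solution}
A_jY=0\quad(j\notin I),\qquad
X(A_iY)=0\quad(i\in I,\ X\mbox{ tangent to }F_i)
\end{equation}
in the sense of distributions. We denote by $(N_I)$ the condition that all
$I$-solutions are zero.

\subsection{Operators and relations.}

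An {\it $I$-operator} is a finite sum $T$ of terms
$$
\varphi\longmapsto\int_{\R^N}a(x,t)\,\varphi(g(x,t))\,dt,\qquad N\ge0,
$$
acting on locally bounded Borel vector functions on $M$. Here $a$ is a smooth
matrix function with compact support in $M\times\R^N$. The map $g$ is smooth near
$\supp a$, has invertible $D_xg$, and satisfies $z_I(g(x,t))=z_I(x)$.

The following notions refer to a given expression for $T$. The {\it mass}
$\mu(T,x)$ is the sum of the integrals $\int|a(x,t)|\,dt$. The {\it radius} is
the maximum of $|g-x|+|D_xg-1|$ on the supports. We say that $T$ has {\it rank}
$\ge r$ if $D_tg$ has rank $\ge r$ on the supports. Compositions of $I$-operators
are $I$-operators, and radii $\rho_1,\rho_2$ give a radius at most
$\rho_1+\rho_2+\rho_1\rho_2$. A $J$-operator is an $I$-operator if $J\subset I$.

We need two examples. The first is an {\it average along $F_j$},
$$
P_j\varphi(x)=\chi(x)\int\beta(\tau)\,
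\varphi\bigl(\exp(\tau_1X_1)\cdots\exp(\tau_pX_p)x\bigr)\,d\tau ,
$$
where $X_1,\dots,X_p$ is a frame of $F_j$, $\beta$ is a smooth probability
density supported near $0$, and $0\le\chi\le1$ is a cutoff. It has mass at most
$1$ and arbitrarily small radius, and it fixes functions of $u_j$ where $\chi=1$.
The second is a {\it kernel operator}
$$
S\varphi(x)=\int s(x,y)\,\varphi(y,z(x))\,dy,\qquad (y,z)=(y_I,z_I),
$$
with $s$ smooth and compactly supported in $\{(x,y):(y,z(x))\in M\}$. We write it
with $g(x,t)=(y(x)+t,z(x))$.

An {\it $I$-relation} is an expression
$$
R\varphi=\sum_\alpha T_\alpha(B_\alpha\varphi)+E\varphi .
$$
Here $T_\alpha$ and $E$ are $I$-operators, each $\alpha$ carries an index
$i_\alpha\in[k]$, and $B_\alpha$ is a smooth matrix function of the size of
$A_{i_\alpha}$. If $i_\alpha\in I$, we require $T_\alpha$ to annihilate all
locally bounded Borel functions of $u_{i_\alpha}$. The {\it cost} of $R$ is
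$$
\sup_x\Bigl(\sum_\alpha\mu(T_\alpha,x)\,\|B_\alpha-A_{i_\alpha}\|_\infty
+\mu(E,x)\Bigr).
$$
If $T$ is an $I$-operator, then $TR$ is an $I$-relation, and its cost is at most
$\sup_x\mu(T,x)$ times that of $R$. Relations of cost $\le\ep$ glued by a
partition of unity in $x$ give a relation of cost $\le\ep$.

\subsection{Decomposition of the identity.}

The first lemma is a standard fact on characteristic points (cf. \cite{De}).

\begin{lemma}\label{tangency}
Let $N\subset M$ be a submanifold of dimension less than $d_J$. The set $\Delta$
of points of $N$ where all $F_i$, $i\in J$, are tangent to $N$ has measure zero
in $N$.
\end{lemma}

\demo
Write $N=\{f=0\}$ locally. Let $X_1,X_2$ be tangent to $N$ almost everywhere on
$\Delta$. Then $X_2f$ vanishes almost everywhere on $\Delta$, and by the Lebesgue
density theorem so does its differential along $N$. Thus $X_1X_2f$, and likewise
$X_2X_1f$, vanish almost everywhere on $\Delta$, so $[X_1,X_2]$ is tangent to $N$
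there. By induction $G_J$ is tangent to $N$ almost everywhere on $\Delta$. Since
$d_J>\dim N$, it is tangent nowhere.
\enD

\begin{proposition}\label{parametrix}
Suppose that $(N_J)$ holds whenever $d_J<d_I$. Let $K\subset M$ be compact and
let $\ep>0$.
\par\noindent
{\rm (1)} We have $\Id=R+S$ on $K$, where $R$ is an $I$-relation of cost $\le\ep$,
$S$ is a kernel operator, and both have radius $\le\ep$.
\par\noindent
{\rm (2)} Let $S$ be any kernel operator, $x_0\in M$ and $z_0=z(x_0)$. Let
$\Omega\subset\R^{d_I}$ be open, with $\Omega\times\{z_0\}\subset M$, and let the
kernels $s(x,\cdot)$, for $x$ near $x_0$, be supported in a compact subset of
$\Omega$. Let $\rho_1,\dots,\rho_r\in C_c^\infty(\Omega)$, $r\ge0$, be row
vectors such that an $I$-solution $Y$ on $\Omega\times\{z_0\}$ is zero whenever
all $\int\rho_aY\,dy$ vanish. Then near $x_0$
$$
S=R+\sum_a v_a\lambda_a,\qquad
\lambda_a\varphi(x)=\int\rho_a(y)\,\varphi(y,z(x))\,dy,
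$$
where $v_a\in\R^m$, and $R$ is an $I$-relation of cost $\le\ep$ made of kernel
operators supported in $y\in\Omega$.
\par\noindent
{\rm (3)} If $(N_I)$ holds as well, one can take $S=0$ in {\rm (1)}.
\end{proposition}

\demo
We use induction on $d=d_I$.

(1) We claim that an $I$-operator $T$ of rank $\ge q$, where $q<d$, is the sum of
an $I$-relation of arbitrarily small cost and an $I$-operator of rank $\ge q+1$,
with radii exceeding that of $T$ by an arbitrarily small amount.

By a partition of unity we may assume that $T$ has one term, and that
$t=(t',t'')$ with $t'\in\R^q$ and $D_{t'}g$ injective on $\supp a$. Let
$\Pi(x,t)$ be the image of $D_{t'}g$, and put
$$
J(x,t)=\{i\in I: F_i(g(x,t))\subset\Pi(x,t)\}.
$$
At nearby points this set can only decrease. Hence the set $\Gamma$ of points of
$\supp a$ with $d_{J(x,t)}=d$ is compact. For each $x$, its slice in $\R^N$ has
measure zero, by Lemma \ref{tangency} applied to the immersions
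$t'\mapsto g(x,t',t'')$ and by Fubini's theorem.

The measure of the slice of the closed $\eta$-neighbourhood of $\Gamma$ is upper
semicontinuous in $x$ and decreases to $0$ with $\eta$. By Dini's theorem it does
so uniformly. A cutoff therefore separates from $T$ a term of arbitrarily small
mass, which we put into $E$, and leaves a term supported away from $\Gamma$.
After another partition of unity we may assume that, for a fixed $J\subset I$
with $d_J<d$,
\begin{equation}\label{transversal}
F_j(g(x,t))\not\subset\Pi(x,t)\qquad
\mbox{for all }j\in I\setminus J,\ (x,t)\in\supp a .
\end{equation}

By (3) for $J$, on the compact set $g(\supp a)$ the identity equals a
$J$-relation $\sum T_\alpha B_\alpha+E$ of arbitrarily small cost and radius.
Thus $T=\sum TT_\alpha B_\alpha+TE$. The terms with $i_\alpha\in J$ or
$i_\alpha\notin I$ are allowed in an $I$-relation. For
$j=i_\alpha\in I\setminus J$ write
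$$
TT_\alpha B_\alpha=TT_\alpha(1-P_j)B_\alpha+TT_\alpha P_jB_\alpha ,
$$
where the cutoff of $P_j$ equals $1$ at all points where $T_\alpha$ evaluates its
argument. The operator $TT_\alpha(1-P_j)$ annihilates functions of $u_j$. So the
first summand is allowed, and the bound for the cost is at most doubled.

In the second summand, the derivative of the composite map in $t'$ has image
close to $\Pi(x,t)$. Its derivative in the variable $\tau$ of $P_j$ has image
$F_j$, taken at a point close to $g(x,t)$. By (\ref{transversal}) and
compactness, the rank is $\ge q+1$ if the radii of $T_\alpha$ and $P_j$ are small
enough. This proves the claim.

Start with multiplication by a cutoff equal to $1$ on $K$, which has radius $0$,
and apply the claim $d$ times. What remains has rank $\ge d$. For each of its
terms the map $(x,t)\mapsto(x,y(g(x,t)))$ is a submersion near $\supp a$.
Integration over the fibres turns the term into a kernel operator, again of small
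radius. This proves (1).

(2) We first show that a bounded measurable solution $Y$ of (\ref{solution}) on
$\Omega\times\{z_0\}$ is continuous after a change on a null set. Take a bounded
Borel representative and extend it by zero to $M$. Near any point of
$\Omega\times\{z_0\}$, each $A_iY$ with $i\in I$ agrees almost everywhere on the
fibre with a bounded Borel function of $u_i$. The maps $g(\cdot,t)$ restrict to
local diffeomorphisms of the fibre, so they respect its null sets.

Apply (1), with a small $\eta$ in place of $\ep$, on a fixed smaller compact
neighbourhood of that point, and let $S_\eta$ be the kernel operator obtained.
There $T_\alpha(A_{i_\alpha}Y)=0$ almost everywhere on the fibre, for all
$\alpha$. Consequently $|Y-S_\eta Y|\le\eta\sup|Y|$ almost everywhere. Since
$S_\eta Y$ is continuous on the fibre and $\eta$ is arbitrary, the assertion
follows.

Now consider, in $L^1(\Omega)$, the span of the rows
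$$
\rho_a,\qquad \beta A_j\quad(j\notin I),\qquad
(X^*\beta)A_i\quad(i\in I,\ X\mbox{ tangent to }F_i),
$$
taken at $z=z_0$. Here $\beta\in C_c^\infty(\Omega)$ is a row and $X^*$ is the
formal adjoint of $X$ with respect to $dy$. An element of $L^\infty(\Omega)$
annihilating this span solves (\ref{solution}). So it is continuous, and by
hypothesis it is zero. By the Hahn--Banach theorem the span is dense. Hence
$s(x_0,\cdot)$ is within $\ep/4$ in $L^1$ of a finite sum
$$
\sum_\alpha b_\alpha(y,z_0)A_{i_\alpha}(y,z_0)+\sum_a v_a\rho_a(y),
$$
where the matrix $b_\alpha(y,z)$ is $\beta_\alpha(y)$ if $i_\alpha\notin I$, and
$X_\alpha^*\beta_\alpha$ if $i_\alpha\in I$.

Let $T_\alpha$ have kernel $b_\alpha(y,z(x))$. If $i_\alpha\in I$, it annihilates
functions of $u_{i_\alpha}$, since they are invariant under the flow of
$X_\alpha$. Choose smooth $B_\alpha$ with
$\sum\mu(T_\alpha,x_0)\|B_\alpha-A_{i_\alpha}\|_\infty<\ep/4$. Then
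$$
E=S-\sum T_\alpha B_\alpha-\sum v_a\lambda_a
$$
has a smooth kernel and mass less than $\ep/2$ at $x_0$. Both bounds persist for
$x$ near $x_0$, and a cutoff in $x$ gives (2).

(3) Apply (1) with a much smaller $\ep$. For $x_0\in K$ apply (2) to $S$, with
$r=0$ and with $\Omega$ a ball about $y(x_0)$ whose size is comparable to the
bound for the radius of $S$. Glue the resulting relations by a partition of unity
on $K$.
\enD

\section{Smoothness of continuous solutions.}\label{smoothness}

Let $h:M\to\R^m$ be continuous, and let $U_1,\dots,U_k$ be smooth vector
functions defined near $h(M)$. Assume that each $H_i=U_i\circ h$ is a function of
$u_i$. We apply section \ref{averaging} with $A_i(x)=DU_i(h(x))$.

\begin{theorem}\label{regularity}
If $(N_I)$ holds whenever $d_I<n$, then $h$ is smooth.
\end{theorem}

The following variant is needed only for Theorem \ref{implicit} (1).

\begin{theorem}\label{variant}
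Let $d=d_{[k]}<n$, and suppose that $(N_I)$ holds whenever $d_I<d$. In the
coordinates $(y,z)$ for $[k]$, let $M=\Omega_0\times Q_0$, and let
$\Omega\Subset\Omega_0$ be balls. Suppose that rows
$\rho_1,\dots,\rho_r\in C_c^\infty(\Omega)$ satisfy the following conditions.
\par\noindent
{\rm (i)} The functions $z\mapsto\int\rho_a(y)h(y,z)\,dy$ are smooth.
\par\noindent
{\rm (ii)} For every $z\in Q_0$ and every ball $\Omega^+$ with
$\Omega\subset\Omega^+\subset\Omega_0$, a $[k]$-solution $Y$ on
$\Omega^+\times\{z\}$ is zero whenever all $\int\rho_aY\,dy$ vanish.
\par\noindent
Then $h$ is smooth.
\end{theorem}

In both theorems we fix $\ell\ge0$, assume that $h\in W^{\ell,\infty}_{\rm loc}$,
and show that $D^\ell h$ is locally Lipschitz. Induction on $\ell$ then gives
smoothness.

\subsection{Moduli of continuity.}

For a continuous $f\in W^{\ell,\infty}_{\rm loc}$ and an open set $O\Subset M$,
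let $\omega(f,O,\delta)$ be the essential supremum of
$|D^\ell f(p)-D^\ell f(q)|$ over the pairs joined {\it inside $O$} by a path of
length less than $\delta$. It is finite, and we set it to $0$ for empty $O$.
Inserting a midpoint, which can be chosen in an open set, gives
$$
\omega(f,O,2\delta)\le2\,\omega(f,O,\delta).
$$
When $I$ is fixed and $Q\subset\R^{n-d_I}$ is open, we put
$$
O_Q=O\cap z_I^{-1}(Q),\qquad
e_I(W,Q,\delta)=\delta+\sum_{j\notin I}\omega(H_j,W_Q,\delta).
$$
{\it All constants below are independent of $Q$ and $\delta$.} Each estimate has
a bounded left side and a term $C\delta$ on the right. So it suffices to prove it
for $\delta$ below a threshold independent of $Q$.

Let $\Phi(x,w)$ be smooth near the graph of $h$, let $W\Subset M$, and let
$\kappa>\sup_W|D_w\Phi(x,h(x))|$. Then
\begin{equation}\label{chain}
\omega(\Phi(\cdot,h),W_Q,\delta)\le\kappa\,\omega(h,W_Q,\delta)+C\delta .
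\end{equation}
For $\ell=0$ this follows from the mean value theorem and the uniform continuity
of $h$ on $W$. For $\ell\ge1$ it holds because $D_w\Phi(\cdot,h)$ and
$D^\ell(\Phi(\cdot,h))-D_w\Phi(\cdot,h)D^\ell h$ are locally Lipschitz.

\begin{lemma}\label{estimate}
Let $V,W\Subset M$ be open, $\Lambda\ge1$ and $c=2\Lambda^{\ell+1}$. Consider
$I$-operators for which $g(x,t)\in W$ and $|D_xg|<\Lambda$ whenever
$(x,t)\in\supp a$ and $x\in\overline V$. For such an operator $T$, and almost all
pairs $p,q$ joined in $V_Q$ by a path of length less than $\delta$,
\begin{equation}\label{operator}
|D^\ell Tf(p)-D^\ell Tf(q)|\le c\,\mu(T,p)\,\omega(f,W_Q,\delta)+C\delta .
\end{equation}
For an $I$-relation $R$ of cost $\le\ep$ made of such operators,
\begin{equation}\label{relation}
\omega(Rh,V_Q,\delta)\le2c\ep\,\omega(h,W_Q,\delta)+Ce_I(W,Q,\delta).
\end{equation}
\end{lemma}

\demo
Up to a Lipschitz function, $D^\ell Tf$ is the sum of the integrals
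$$
\int a\,(D^\ell f)(g)\,[D_xg,\dots,D_xg]\,dt .
$$
Freezing $a$ and $D_xg$ at $p$ changes the value at $q$ by $O(\delta)$. If
$(p,t)\in\supp a$ and $\delta$ is small, $g(\cdot,t)$ carries the path to a path
in $W_Q$ of length less than $\Lambda\delta$, because it preserves $z_I$. It also
respects null sets. Since
$\omega(f,W_Q,\Lambda\delta)\le2\Lambda\,\omega(f,W_Q,\delta)$, we obtain
(\ref{operator}).

Put $r_\alpha=B_\alpha h-U_{i_\alpha}(h)$. As $T_\alpha H_{i_\alpha}=0$ for
$i_\alpha\in I$, we have
$$
Rh=\sum_{i_\alpha\notin I}T_\alpha H_{i_\alpha}
+\sum_\alpha T_\alpha r_\alpha+Eh .
$$
Estimate (\ref{chain}) applies to $r_\alpha$ with any
$\kappa>\|B_\alpha-A_{i_\alpha}\|_\infty$. Adding the inequalities
(\ref{operator}) for all the terms gives (\ref{relation}).
\enD

\subsection{Propagation and absorption.}

The small term in (\ref{relation}) involves a larger set than the left side, so
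it cannot yet be absorbed. We remove it by an induction whose statement is the
following.

\smallskip\noindent
$(E_I)$ {\it For every open $W\Subset M$ and every $x\in W$ there are a
neighbourhood $V$ of $x$ and a constant $C$ such that
$\omega(h,V_Q,\delta)\le Ce_I(W,Q,\delta)$ for all $Q$ and $\delta$.}
\smallskip

The next argument is in the spirit of Bony's propagation of maxima \cite{Bo}. It
uses the Chow--Rashevskii theorem: if a family of vector fields on a connected
manifold is bracket generating, then any two points are joined by finitely many
arcs of their trajectories.

\begin{lemma}\label{propagation}
Suppose that $(E_J)$ holds whenever $d_J<d_I$. Let $V,W\Subset M$ be open, and
let $L\subset W$ be a connected open subset of a fibre of $z_I$ which meets $V$.
Then each point of $L$ has a neighbourhood $O$ in $M$ with
\begin{equation}\label{control}
\omega(h,O_Q,\delta)\le C\bigl(e_I(W,Q,\delta)+\omega(h,V_Q,\delta)\bigr).
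\end{equation}
\end{lemma}

\demo
Call a function $f$ controlled at $x$ if, for some neighbourhood $O$ of $x$ and
some $C$, the right side of (\ref{control}) bounds $\omega(f,O_Q,\delta)$. Let
$Z$ and $Z_i$ be the closed subsets of $L$ where $h$ and $H_i$, respectively, are
not controlled. Then $Z$ misses $V$, the sets $Z_j$ with $j\notin I$ are empty,
and $Z_i\subset Z$ by (\ref{chain}). For $i\in I$, flows tangent to $F_i$
preserve $H_i$ and $z_I$. By (\ref{operator}) with $N=0$, the set $Z_i$ is
therefore a union of leaves of $F_i|L$.

Suppose that $Z\ne\emptyset$. Then its boundary $\pa Z$ in $L$ is nonempty. Put
$J(x)=\{i:x\in Z_i\}\subset I$, and choose $x\in\pa Z$ for which $J=J(x)$ is
minimal under inclusion.

Assume first that $d_J<d_I$. All $H_j$ with $j\notin J$ are controlled on a
common neighbourhood of $x$. Each set $z_I^{-1}(Q)$ has the form $z_J^{-1}(Q')$
with $Q'$ open. So $(E_J)$ shows that $h$ is controlled at $x$, a contradiction.

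Assume now that $d_J=d_I$. Take a connected neighbourhood $L_0$ of $x$ in $L$ on
which $J(\cdot)\subset J$. By minimality, $\pa Z\cap L_0\subset Z_i$ for every
$i\in J$. An arc in $L_0$ of a leaf of $F_i$, $i\in J$, cannot meet both $Z$ and
its complement. Otherwise it would meet $\pa Z$, and so lie in $Z_i\subset Z$.
These $F_i$ are bracket generating on $L_0$. By the Chow--Rashevskii theorem
$L_0\subset Z$, which contradicts $x\in\pa Z$.
\enD

\begin{lemma}\label{absorption}
Suppose that $(E_J)$ holds whenever $d_J<d_I$. Let $\Omega\Subset\Omega^+$ be
balls in $\R^{d_I}$ with $\overline{\Omega^+}\times\{z_0\}\subset W\Subset M$.
Suppose there is $\Lambda\ge1$ with the following property. For every $\ep>0$
there is an $I$-relation $R$ of cost $\le\ep$ such that, for $x$ near
$\overline\Omega\times\{z_0\}$, the function $h-Rh$ is smooth, and the maps in
$R$ satisfy $y(g)\in\Omega^+$ and $|D_xg|<\Lambda$ on the supports. Then, for
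some ball $Q_2$ about $z_0$ and $V=\Omega\times Q_2$,
$$
\omega(h,V_Q,\delta)\le Ce_I(W,Q,\delta).
$$
\end{lemma}

\demo
Apply Lemma \ref{propagation} to a ball in the fibre slightly larger than
$\Omega^+$, taking for $V$ the product of $\Omega$ and a small ball about $z_0$.
Cover $\overline{\Omega^+}\times\{z_0\}$ by finitely many of the sets $O$. Short
paths near this compact set lie in one of them. We obtain a ball $Q_1$ about
$z_0$ with $\Omega^+\times Q_1\Subset W$, and a constant $C_1$, such that for all
open $Q\subset Q_1$
$$
\omega(h,\Omega^+\times Q,\delta)\le
C_1\bigl(e_I(W,Q,\delta)+\omega(h,\Omega\times Q,\delta)\bigr).
$$
Only now choose $\ep=1/(4cC_1)$, and the corresponding $R$. If $Q_2\Subset Q_1$
is a small enough ball about $z_0$ and $Q\subset Q_2$, then (\ref{relation})
gives
\begin{align*}
\omega(h,\Omega\times Q,\delta)
&\le2c\ep\,\omega(h,\Omega^+\times Q,\delta)+Ce_I(W,Q,\delta)\\
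&\le\tfrac12\,\omega(h,\Omega\times Q,\delta)+C'e_I(W,Q,\delta).
\end{align*}
The left side is finite, so the estimate follows. For a general $Q$ use
$Q\cap Q_2$.
\enD

\subsection{Proofs of Theorems \ref{regularity}, \ref{variant}.}

For Theorem \ref{regularity} we prove $(E_I)$ by induction on $d_I$. Given
$x=(y_0,z_0)\in W$, take small balls $\Omega\Subset\Omega^+$ about $y_0$; for
$d_I=0$ both are a point. Proposition \ref{parametrix} gives $h=Rh+Sh$ near
$\overline\Omega\times\{z_0\}$, with arbitrarily small cost and radius. If
$d_I<n$ we can take $S=0$. If $d_I=n$ there is no variable $z$, and $Sh$ is
smooth. In both cases Lemma \ref{absorption} applies with $\Lambda=2$ and gives
$(E_I)$.

For $I=[k]$ we have $e_I=\delta$. Taking for $Q$ the whole space, we get
$\omega(h,V,\delta)\le C\delta$ near every point. Hence
$h\in W^{\ell+1,\infty}_{\rm loc}$, and Theorem \ref{regularity} is proved.

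In Theorem \ref{variant} the same argument gives $(E_I)$ for $d_I<d$. Let
$I=[k]$, and fix $z_0\in Q_0$ and a ball $\Omega^+$ with
$\Omega\Subset\Omega^+\Subset\Omega_0$. Apply Proposition \ref{parametrix} (1)
near $\overline\Omega\times\{z_0\}$. By (ii), part (2) of that proposition
applies to $S$ on $\Omega^+$ at each point of $\overline\Omega\times\{z_0\}$.
After a partition of unity we have, near this set,
$$
\Id=R+\sum_a v_a(x)\lambda_a ,
$$
with smooth $v_a$ and with $R$ of arbitrarily small cost. By (i), $h-Rh$ is
smooth there. The maps in $R$ either have small radius or are translations in $y$
into $\Omega^+$. So $|D_xg|$ is bounded independently of the cost.

Lemma \ref{absorption} gives $\omega(h,\Omega\times Q_2,\delta)\le C\delta$.
Lemma \ref{propagation}, with $Q$ the whole space, carries this bound to a
neighbourhood of each point of $\Omega_0\times\{z_0\}$. Since $z_0$ is arbitrary,
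$h\in W^{\ell+1,\infty}_{\rm loc}(M)$.
\enD

\section{Proofs of the rigidity theorems.}\label{proofs}

\subsection{Proofs of Theorems \ref{main}, \ref{point}.}

Let $h$ be a topological equivalence, and let $x$ and $h(x)$ be regular. By the
Chow--Rashevskii theorem, near these points $h$ and $h^{-1}$ carry leaves of
$G_I$ and $G_I'$ into one another. They restrict to homeomorphisms between open
subsets of these leaves, so $d_I=d_I'$.

Work in charts and take $U_i=u_i'$ in section \ref{smoothness}. If $Y$ is an
$I$-solution, then $Y\circ h^{-1}$ is an $I$-field of $\cW'$. When $h(x)$ is
rigid, $(N_I)$ therefore holds near $x$ for all $I$ with $d_I<n$, and $h$ is
smooth there by Theorem \ref{regularity}.

The set of rigid points is open by definition. If there is no flex, it is dense
by Lemma \ref{flex} and Proposition \ref{finite} (1) with $d=n$. This proves
Theorem \ref{point}.

We turn to Theorem \ref{main}. Clearly (1) implies (2), and each of (2) and (3)
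implies (4) by Lemma \ref{flex}. Assume (4). Proposition \ref{finite} with $d=n$
gives (3): use its first part where $d_{[k]}<n$, and its second part where
$d_{[k]}=n$. By Theorem \ref{point}, an equivalence as in (1) is smooth on an
open dense set. It is an open map, so by Sard's theorem its critical set has
empty interior. This gives (1).
\enD

\subsection{Proof of Theorem \ref{implicit}.}

We first pass to webs. Near a point where the phase web is defined, choose a
linear form which takes distinct values on the admissible velocities. Derivatives
have the intermediate value property, so in a small neighbourhood each solution
follows a single vector field. The phase curves there are thus the arcs of leaves
of the phase web.

Suppose that the phase webs are defined near $x$ and near $h(x)$, as is the case
for $x$ in an open dense set. The image of each plaque of $F_i$ in a small box
about $x$ lies in a plaque of exactly one $F_j'$. For a given $j$ this is a
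closed condition on the plaque, so $j$ does not depend on the plaque. The same
applies to $h^{-1}$. After renumbering, $h$ is a topological equivalence of webs
near $x$.

Now consider a web of curves with pairwise distinct directions, on a connected
open set of regular points. Put $d=d_{[k]}$, and consider the following condition
on an index $j$:
\begin{equation}\label{split}
d_{[k]\setminus\{j\}}<d,\qquad d_{\{i,j\}}=2\quad\mbox{for all }i\ne j .
\end{equation}

\begin{lemma}\label{curves}
If {\rm (\ref{split})} holds, then $F_j$ splits near each point of an open dense
set. If it holds for no $j$, there is no nonzero $I$-symmetry with $d_I<d$.
\end{lemma}

\demo
Assume (\ref{split}) and put $I=[k]\setminus\{j\}$. On an open dense set
$F_j\not\subset G_I$. There a component $s$ of $z_I$, together with $w=u_j$,
gives local coordinates. Each plane field $F_i+F_j$ is integrable, so it is the
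inverse image of a direction field in the $w$-space. Its intersection with
$\ker ds$ is $F_i$. Thus $F_j$ splits.

Let $Y$ be a nonzero $I$-symmetry with $d_I<d$. Since the directions are
distinct, $I$ omits exactly one index $j$. On an open set $Y$ spans $F_j$ and
preserves each $F_i$. So $F_i+F_j$ is integrable there, and (\ref{split}) holds.
\enD

For a bracket generating phase web without split directions, Lemmas \ref{curves}
and \ref{flex} show that there is no flex. Theorem \ref{main} then applies to
$h^{-1}$. A split direction gives the self-equivalences $(s,w)\mapsto(b(s),w)$,
where $b$ is any homeomorphism. This proves part (2).

Part (1) rests on the next proposition.

\begin{proposition}\label{approximation}
Let $h$ be a topological equivalence between webs of curves with pairwise
distinct directions. Every nonempty open set contains a nonempty open subset on
which $h$ is a uniform limit of smooth morphisms.
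\end{proposition}

\demo
We use induction on $k$, the case $k=0$ being clear. Pass to connected charts of
regular points. The ranks $d_I$ are the same for the two webs.

Suppose that (\ref{split}) holds for some $j$, and put $I=[k]\setminus\{j\}$. By
Lemma \ref{curves} we may assume that $F_j$ and $F_j'$ split. In the
corresponding coordinates
$$
h(s,w)=\bigl(\sigma(z_I(s,w)),\ \bar h(w)\bigr),
$$
where $\sigma$ is continuous and $\bar h$ is a topological equivalence of webs
with $k-1$ distinct directions. Approximate $\sigma$ by smooth functions, and
$\bar h$ by smooth morphisms on a smaller open set. The resulting maps are smooth
morphisms.

Suppose now that (\ref{split}) holds for no $j$. By Lemma \ref{curves} we may
assume that the image of $h$ lies in a set $O$ given by Proposition \ref{finite}
for $\cW'$ and $d=d_{[k]}$. If $d=n$, then $h$ is smooth by Theorem \ref{point}.

Let $d<n$, and let $Y_1,\dots,Y_r$ be the symmetries from Proposition
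\ref{finite} (2). Shrink $O$ so that each $du_i'(Y_a)$ is a function of $u_i'$.
Restrict $h$ to a small product of balls $\Omega_0\times Q_0$ in adapted
coordinates, with image relatively compact in $O$. Let $z_0$ be the centre of
$Q_0$, and let $\Omega\Subset\Omega_0$ be a ball. The functions $Y_b(h(y,z_0))$
are linearly independent on $\Omega$. So there are rows
$\rho_a\in C_c^\infty(\Omega)$ with
$$
\int\rho_a(y)\,Y_b(h(y,z_0))\,dy=\delta_{ab}.
$$

For small $\tau\in\R^r$ put
$\gamma_\tau=\exp(\tau_1Y_1)\circ\cdots\circ\exp(\tau_rY_r)$, and define
$\Psi=(\Psi_1,\dots,\Psi_r)$ by
$$
\Psi_a(z,\tau)=\int\rho_a(y)\,\gamma_\tau(h(y,z))\,dy .
$$
Both $\Psi$ and $D_\tau\Psi$ are continuous, and $D_\tau\Psi(z_0,0)=1$. Shrink
$Q_0$ and choose $\eta>0$ so that, for $z\in Q_0$ and $|\tau|\le\eta$, we have
$|D_\tau\Psi-1|\le1/2$ and the matrix
\begin{equation}\label{matrix}
\Bigl(\int\rho_a(y)\,Y_b(\gamma_\tau(h(y,z)))\,dy\Bigr)_{a,b}
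\end{equation}
is invertible. Let $\psi$ be a smooth function on $Q_0$ with
$|\psi-\Psi(\cdot,0)|\le\ep\le\eta/2$. The contraction principle gives a
continuous $\tau(z)$ with $|\tau(z)|\le2\ep$ and $\Psi(z,\tau(z))=\psi(z)$. Put
$$
\tilde h(y,z)=\gamma_{\tau(z)}(h(y,z)).
$$

This is a morphism, because $z$ is a function of each $u_i$. On each fibre of $z$
it is $h$ followed by a local automorphism of $\cW'$. Hence the $I$-solutions for
$\tilde h$ correspond to $I$-fields in $O$. This gives $(N_I)$ for $d_I<d$. It
also shows that the $[k]$-solutions on a ball in a fibre are linear combinations
of the $Y_b\circ\tilde h$. Condition (ii) of Theorem \ref{variant} now follows
from the invertibility of (\ref{matrix}), and (i) holds because $\psi$ is smooth.
Thus $\tilde h$ is smooth on $\Omega_0\times Q_0$. It tends uniformly to $h$ as
$\ep\to0$.
\enD

Take a closed ball in the set given by Proposition \ref{approximation}. By degree
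theory, its image under a smooth morphism close enough to $h$ has interior
points. By Sard's theorem this morphism is a local diffeomorphism at some
interior point of the ball. Near that point it is a smooth equivalence of the
phase webs, and so a smooth orbital equivalence. The points having such a
neighbourhood form an open set, which we have shown to be dense. Theorem
\ref{implicit} is proved.
\enD

\subsection{Proof of Corollary \ref{table}.}

In all four cases $d_I=n$ when $I$ has at least two elements, so all points are
regular. Since $\bigcap F_i=0$, there are no nonzero $\emptyset$-fields. It
remains to consider $\{i\}$-fields $Y$.

(a) Let $i=1$. As $du_1$ is injective on $F_2$, the field $Y$ is smooth along its
leaf. Extend it locally to a smooth section of $F_2$. For $X$ tangent to $F_1$ we
have $du_1([X,Y])=X(du_1(Y))=0$ on the leaf. So $Y$ lies in a kernel of the
bracket, and $Y=0$. The case $i=2$ is symmetric.

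(b) For $k=2$ this is a case of (a). For $k\ge3$ the field $Y$ lies in two
distinct directions.

(c) Along a solution, a field tangent to the fibres satisfies (\ref{field}) only
if it is $(0,\eta,\eta',\dots,\eta^{(s-1)})$, where $\eta$ solves the variational
equation. Tangency to the fibres gives $\eta\equiv0$. Along a fibre, a field
tangent to the solutions projects to $(c,\,c\,y')$ in the $(x,y)$-space. This
vector is locally constant while $y'$ varies, so $c=0$.

(d) The field $Y$ is annihilated by $k-1$ of the $du_j$.

The last assertion follows from Theorem \ref{point} applied to $h$ and $h^{-1}$.
\enD

\end{document}
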